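# A short proof of Balser's theorem on convex rank 1 subsets of $A_2$-buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balser determined which sets of pairwise antipodal points at infinity of a Euclidean building of type $A_2$ lie in the boundary of a convex rank 1 subset. We give a short proof of the full theorem, for finite and infinite sets. The convex set is given by an explicit formula, and its convexity is checked directly along each geodesic.

## 1. The theorem

Let $X$ be a Euclidean building of type $A_2$ in the sense of Kleiner and Leeb [KL]. It is a complete CAT(0) space. It need not be discrete, locally compact or algebraic. We write $\partial$ for the boundary at infinity and use the following definitions from [Ba].

A closed convex set $C\subset X$ has *rank 1* if $\partial C$ consists of at least three points and these are pairwise antipodal. Let $A=\{\eta_i\}_{i\in I}\subset\partial X$ be a set of pairwise antipodal points. As in [Ba], we assume $|I|\ge 3$, since two antipodal points simply bound a line.

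- A triple in $A$ *bounds an ideal triangle* if its points can be joined in pairs by three lines, any two of which are strongly asymptotic at their common end.
- A *tripod centre* of a triple is a point of $X$ at which its three members make pairwise angles $\pi$.
- $A$ is *good* if one can choose a tripod centre $o_{ijk}$ for every triple so that, for each $i$, the strong asymptote classes of the rays $[o_{ijk},\eta_i)$ form a bounded set.

**Theorem** (Balser [Ba]). *There is a convex rank 1 set $C$ with $A\subset\partial C$ if and only if every triple in $A$ bounds an ideal triangle and $A$ is good. For finite $A$, the triangle condition alone is necessary and sufficient. When $C$ exists, it can be chosen so that $\partial C$ is the closure $\bar A$ of $A$ in the cone topology.*

### Previous work

The only proof I know is Balser's, a 36-page paper which credits the question and the use of holonomy to Kleiner and Leeb. It analyses the configurations of four points and builds a quotient tree. It then attaches an intersection of horoballs to each point of the tree, and proves by angle estimates that the union is locally convex. A local-to-global theorem gives convexity, and a second round of estimates cuts the union down to a rank 1 set.

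Some ingredients have been revisited since. Parreau [P2] classified generic triples of ideal chambers by their triple ratio and recovered Balser's criterion for tripods. Bux and Witzel [BW] proved a more general local-to-global theorem for convexity. Ciobotaru and Le Bars [CL] study antipodal triples in other types. These works do not construct the convex set.

### What is new

The contribution is the proof. Each $\eta_i$ has a height function $h_i$ on $X$, which is a difference of two Busemann functions. We take the set $Y$ of points of the flats joining the $\eta_i$ at which all heights agree and lie in a fixed interval. Then $C$ is the closure of a union of polyhedral balls about the points of $Y$, whose shape depends on the height; see (3).

One identity, (1), replaces the analysis of triples and quadruples. One argument along a geodesic, Step 3 of Section 5, proves convexity. No quotient tree, local-to-global theorem or choice of small constants is needed. The proof also shows that the boundedness in the definition of "good" need only be assumed for one index $i$.

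We use only the standard facts (B1)–(B4) below, and no result of [Ba] or [P2]. The idea of bounding the set by horoballs centred at the vertices called $M$ and $q$ below is Balser's, as is the use of slopes to compare Busemann functions of vertices. Our balls were suggested by the Goldman–Iwahori metric on spaces of norms [GI, H]. Identity (1) is a geometric form of the condition that triple ratios have absolute value one; compare [P2].

## 2. Preliminaries

For (B1) and (B2) see [KL, §§3–4] or [P1]. For (B3) see [KLM, §2.2], and for (B4) see [BH, II.8–9].

**(B1)** The Tits boundary $\partial X$ and every space of directions $\Sigma_x$ are spherical buildings of type $A_2$. Thus they are bipartite metric graphs with edges of length $\pi/3$ and no 4-cycles. We call the two kinds of vertices *P-vertices* and *L-vertices*. Distinct vertices of the same kind are at distance $2\pi/3$. Vertices of different kinds are adjacent or antipodal.

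The *type* of a point of the graph is its distance to the nearest L-vertex. The types of antipodal points add up to $\pi/3$. All forward directions of a geodesic in $X$ have the same type. The map $\partial X\to\Sigma_x$, sending $\xi$ to the direction of $[x,\xi)$, preserves types and maps edges isometrically onto edges. We say that vertices of $\partial X$ are *equal at $x$*, or *adjacent at $x$*, if their images in $\Sigma_x$ are.

**(B2)** The lines joining two antipodal points of $\partial X$ that are not vertices fill out an apartment. An apartment $F$ is a flat plane, and $\partial F$ is a hexagon. Every ray towards a point of $\partial F$ that is not a vertex eventually lies in $F$.

**(B3)** A Busemann function $b_\xi$ is convex and 1-Lipschitz. Its slope (right derivative) at $x$ in a direction $w$ is $-\cos\angle_x(w,\xi)$.

**(B4)** A closed convex set $C$ contains the ray from any of its points to any point of $\partial C$. The set $\partial C$ is closed in the cone topology. It contains the Tits geodesic between any two of its points at distance less than $\pi$.

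Exchanging the two kinds of vertices preserves these facts. The word "dually" refers to this symmetry.

**Lemma 1.** *Let $F$ be an apartment, and normalise all Busemann functions to vanish at one point of $F$. The following statements and their duals hold.*

(a) *Let $p,L$ be antipodal vertices of $\partial F$. Then $b_p+b_L\ge0$, with strict inequality at $x$ exactly when $p$ and $L$ are adjacent at $x$.*

(b) *Let $p,p'$ be distinct P-vertices of $\partial F$, with common neighbour $M$. Then $b_p-b_{p'}$ is constant on any geodesic segment in whose interior $b_p+b_{p'}>b_M$.*

(c) *Let $y\in F$ and $x\in X$. The supremum of $b_p(x)-b_p(y)$ over all P-vertices $p$ of $\partial X$ is attained at a vertex of $\partial F$, and it is at least $d(x,y)/2$.*

*Proof.* (a) If $p,L$ are not adjacent at $x$, the two rays from $x$ form a line, so $x$ minimises $b_p+b_L$ by the triangle inequality. This applies to points of $F$, so the minimum is $0$. If $p,L$ are adjacent at $x$, both functions decrease towards $p$, so $x$ is not a minimum.

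(b) Suppose $p\ne p'$ at $x$, and follow the ray from $x$ to the midpoint of the edge $pM$. Along it, $b_p$ and $b_M$ both have slope $-\cos(\pi/6)$. Its initial angle with $p'$ is at least $2\pi/3-\pi/6=\pi/2$, so the convex function $b_{p'}$ is nondecreasing. Thus $b_p+b_{p'}-b_M$ is nondecreasing. The ray enters $F$, where this function vanishes, so the function is at most $0$ at $x$.

Hence $p=p'$ at every interior point of the given segment, and $b_p,b_{p'}$ have equal slopes there.

(c) Assume $x\ne y$, and let $\theta\le\pi/3$ be the type of the geodesic from $y$ to $x$. Each of its forward directions is within $\pi/3-\theta$ of some P-vertex, hence within $\pi-\theta$ of every P-vertex. So every $b_p$ has slope at most $\cos\theta$ along it.

The initial direction is at distance $\theta$ from an L-vertex $\ell\in\Sigma_y$. The three P-vertices of a hexagon have no common neighbour, so some P-vertex $p\in\partial F$ has direction antipodal to $\ell$. Then $b_p$ has initial slope at least $\cos\theta$. By convexity, $b_p(x)-b_p(y)=d(x,y)\cos\theta\geq d(x,y)/2$. ∎

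## 3. Heights

Any two of the $\eta_i$ have types adding up to $\pi/3$, and there are at least three of them. So each $\eta_i$ is the midpoint of an edge, with P-vertex $p_i$ and L-vertex $L_i$. Define its *height function*, up to an additive constant, by
$$h_i=b_{L_i}-b_{p_i}.$$

For $i\ne j$, let $F_{ij}$ be the apartment joining $\eta_i$ and $\eta_j$. Thus $x\in F_{ij}$ if and only if $\angle_x(\eta_i,\eta_j)=\pi$. Call the two other vertices of its boundary $M$ and $q$, and draw the hexagon as follows.

```
              M
       p_i         p_j
    η_i               η_j
       L_i         L_j
              q
```

The lines from $\eta_i$ to $\eta_j$ are horizontal, and $M$ is vertically upwards. On $F_{ij}$, each of $h_i$, $h_j$, $b_q$ and $-b_M$ equals the vertical coordinate plus a constant.

By (B3), $h_i$ is constant on every ray to $\eta_i$. By (B2), such a ray eventually runs horizontally in $F_{ij}$. Therefore $h_i$ identifies the space of strong asymptote classes at $\eta_i$ isometrically with $\mathbb R$.

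Let $s_{ij}$ be the constant value of $h_j-h_i$ on $F_{ij}$. It follows that a triple bounds an ideal triangle if and only if $s_{ij}+s_{jk}+s_{ki}=0$. If this holds for all triples, fix an index $0\in I$ and choose the additive constants so that every $s_{0i}=0$. Then all $s_{ij}$ vanish. Thus **all triples bound ideal triangles if and only if the heights can be normalised so that**
$$h_i=h_j\ \text{ on }F_{ij}\quad\text{for all }i\ne j.\tag{N}$$
Assume (N) for the rest of this section.

**Lemma 2.**

(a) *If $h_k(x)<h_l(x)$, then $p_k$ and $L_l$ are adjacent at $x$.*

(b) *If $i,j,k$ are distinct, $x\in F_{ij}$ and $h_k(x)=h_i(x)$, then $x\in F_{ik}\cup F_{jk}$.*

*Proof.* For $k\ne l$, let $g_{kl}$ be $b_{p_k}+b_{L_l}$, normalised to vanish on $F_{kl}$. Then
$$h_l-h_k=g_{kl}-g_{lk}\quad\text{on }X,\tag{1}$$
because the two sides differ by a constant and both vanish on $F_{kl}$. Now (a) follows from Lemma 1(a).

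For (b), let $l\in\{i,j\}$. By (1), $g_{kl}(x)=g_{lk}(x)$. If both are zero, the edges $p_kL_k$ and $p_lL_l$ are opposite at $x$, so $x\in F_{kl}$. Otherwise both of $p_k,p_l$ are adjacent to both of $L_k,L_l$ at $x$. As there are no 4-cycles, the two edges share a vertex at $x$, and $\angle_x(\eta_k,\eta_l)\le\pi/3$. This cannot hold for both $l=i$ and $l=j$, since $\angle_x(\eta_i,\eta_j)=\pi$. ∎

In a given apartment $F=F_{ij}$, write $h=h_i=h_j$ and define open subsets
$$U_k=\{y\in F: h_k(y)<h(y)\},\qquad D_k=\{y\in F: h_k(y)>h(y)\}.$$
They are empty for $k\in\{i,j\}$. Duality changes the sign of the heights and exchanges $U_k$ with $D_k$.

Regard the vertices of $\partial F$ as unit vectors. Write $y\preceq y'$ if $y'-y$ is a nonnegative combination of $p_i$ and $p_j$, that is, if it points within $\pi/3$ of $M$. *Upper* and *lower* sets refer to this partial order.

**Lemma 3.**

(a) *$U_k\cap D_l=\emptyset$ for all $k,l$.*

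(b) *$U_k$ is an upper set and $D_k$ is a lower set.*

(c) *For $k\ne i,j$, the heights of the tripod centres of $\eta_i,\eta_j,\eta_k$ form a nonempty closed interval $J_{ijk}$. The set of numbers above $J_{ijk}$ is $h(U_k)$, and the set of numbers below it is $h(D_k)$.*

*Proof.* (a) At a point of $U_k$, Lemma 2(a) makes $p_k$ adjacent to $L_i$ and $L_j$, so $p_k=q$ there. Dually, $L_l=M$ at a point of $D_l$. At a common point we would have $h_k<h_l$, so $q$ and $M$ would be adjacent there. But they are antipodal at every point of $F$.

(b) Follow a ray in $F$ from $y\in U_k$, in a direction within $\pi/3$ of $M$. Along it, $h$ and $b_q$ have slope at least $1/2$. So does $b_{p_k}$, since $p_k=q$ at $y$ and $b_{p_k}$ is convex. Hence $h_k-h$ has slope at most $1-\frac12-\frac12=0$, and stays negative. The claim for $D_k$ is dual.

(c) By (N) and Lemma 2(b), the complement of $U_k\cup D_k$ in $F$ is $F\cap(F_{ik}\cup F_{jk})$. By (B2), a horizontal line of $F$ meets $F_{ik}$ and $F_{jk}$ in closed convex sets containing its left and right ends respectively. If these sets intersect, the line contains a tripod centre and misses $U_k\cup D_k$. If not, they leave a nonempty bounded open interval, which by (a) and connectedness lies in just one of $U_k,D_k$. Thus
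$$\mathbb R=h(D_k)\sqcup J_{ijk}\sqcup h(U_k).$$

By (b), a point of $U_k$ at height $-t<0$ forces a segment of length $2\sqrt3\,t$ into the bounded set $U_k\cap\{h=0\}$. So $h(U_k)$ is bounded below, and by (b) it is empty or an open upper half-line. Dually, $h(D_k)$ is empty or an open lower half-line. Two such disjoint sets cannot cover $\mathbb R$, and the claim follows. ∎

By (c), a finite set $A$ satisfying the triangle condition is good. It remains to prove the first and last assertions of the theorem.

## 4. Necessity

Let $C$ be a convex rank 1 set with $A\subset\partial C$. For $x\in C$, the ray $[x,\eta_i)$ lies in $C$ and enters $F_{ij}$. From a point of it in $F_{ij}$, the ray to $\eta_j$ also lies in $C$. So $C$ contains the whole horizontal line of $F_{ij}$ on which $h_i=h_i(x)$. Hence
$$C\cap F_{ij}=\{y\in F_{ij}:h_i(y)\in h_i(C)\}.$$
This set is closed and convex. It contains no half-plane, since $C$ has rank 1. So $h_i(C)$ is a compact interval.

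Normalise each $h_i$ so that this interval is centred at $0$. Then $h_i$ and $h_j$ both vanish on the middle line of the strip $C\cap F_{ij}$. This gives (N), and hence the triangle condition. It also shows that all the intervals $h_i(C)$ equal one interval $[-S,S]$.

The line of height $-S$ in $F_{ij}$ lies in $C$, so $h_k\ge -S$ on it. Thus $-S\notin h(U_k)$, and dually $S\notin h(D_k)$. By Lemma 3(c), every $J_{ijk}$ meets $[-S,S]$. So $A$ is good.

## 5. Sufficiency

Assume (N) and that $A$ is good. Fix an index $0$, and choose $S\ge0$ so that every $J_{0jk}$ meets $[-S,S]$. This is our only use of goodness. Put $R=3S$.

Let $Y$ be the set of points $y\in\bigcup_{i\ne j}F_{ij}$ at which all the $h_k$ have a common value $h(y)\in[-S,S]$. For $y\in Y$, define
$$B(y)=\left\{x\in X:\ \begin{aligned}b_p(x)-b_p(y)&\le R-h(y)&&\text{for all P-vertices }p\in\partial X,\\ b_L(x)-b_L(y)&\le R+h(y)&&\text{for all L-vertices }L\in\partial X\end{aligned}\right\},$$
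and set
$$C=\overline{\bigcup_{y\in Y}B(y)}.\tag{3}$$
Note that $y\in B(y)$. By Lemma 1(c) and its dual, $B(y)$ lies within distance $2R$ of $y$.

### Step 1. Any two points of $Y$ lie in a common $F_{ij}$

Say that $y\in Y$ *separates* $i$ from $j$ if $i\ne j$ and $y\in F_{ij}$. By Lemma 2(b), not being separated by $y$ is an equivalence relation on $I$. It has at least two classes.

Let $y,y'\in Y$, and choose $i,j$ separated by $y$. If $y'$ does not separate them, it separates some $k$ from both. Then $y$ separates $k$ from at least one of $i,j$, which gives a pair separated by both points.

### Step 2. The position of $Y$ in an apartment

We claim that in every $F=F_{ij}$, and for every $k$,
$$U_k\subset\{h>-S\},\qquad D_k\subset\{h<S\}.\tag{2}$$
We may assume $k\ne i,j$. If $0\in\{i,j,k\}$, the claim follows from Lemma 3(c). Otherwise, suppose $y\in U_k$ and $h(y)\le-S$. Then $y\notin U_0$ by the case just treated, and $y\notin D_0$ by Lemma 3(a). By Lemma 2(b), $y$ lies in $F_{0i}$ or $F_{0j}$. In that apartment it has the same height and still belongs to $U_k$, contradicting the case just treated. The second inclusion is dual.

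Now define open subsets of $F$ by
$$U=\{h>S\}\cup\bigcup_kU_k,\qquad D=\{h<-S\}\cup\bigcup_kD_k.$$
By Lemma 3 and (2), they are disjoint, $U$ is an upper set contained in $\{h>-S\}$, and $D$ is a lower set contained in $\{h<S\}$. The complement of $U\cup D$ in $F$ is $Y\cap F$. By connectedness:

> $(\ast)$ A segment in $F$ with one endpoint outside $U$ and the other outside $D$ meets $Y$.

In particular, every vertical line of $F$ meets $Y$.

### Step 3. $C$ is convex

Let $x'\in B(y')$ and $x''\in B(y'')$, where $y',y''\in Y$. We show that every point of $[x',x'']$ lies in some $B(y)$. This suffices, since the closure of a convex set is convex.

By Step 1, choose $F=F_{ij}$ containing $y'$ and $y''$. Choose an origin of height $0$ in $F$, and normalise all Busemann functions to vanish there. This does not affect the sets $B(y)$. Use coordinates $y=\frac23(y_1p_i+y_2p_j)$ on $F$. Then $\preceq$ is the coordinatewise order, $h=(y_1+y_2)/3$, and on $F$
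$$b_q=-b_M=h,\qquad b_{p_i}=-b_{L_j}=h-y_1,\qquad b_{p_j}=-b_{L_i}=h-y_2.$$

For $x\in X$, define two points of $F$ by their coordinates:
$$\sigma(x)=\big(b_{L_j}(x)-R,\ b_{L_i}(x)-R\big),\qquad \tau(x)=\big(R-b_{p_i}(x),\ R-b_{p_j}(x)\big).$$
For $y\in Y\cap F$, Lemma 1(c) and its dual show that only the six vertices of $\partial F$ matter in the definition of $B(y)$. Substituting the values above gives
$$x\in B(y)\iff b_q(x)\le R,\quad b_M(x)\le R,\quad \sigma(x)\preceq y\preceq\tau(x).\tag{4}$$

The conditions $b_q\le R$, $b_M\le R$ and $\sigma\preceq\tau$ hold at $x'$ and $x''$. By convexity of Busemann functions, they hold on all of $[x',x'']$.

**Claim.** *For every $x\in[x',x'']$ we have $\tau(x)\notin D$ and $\sigma(x)\notin U$.*

At $x'$ and $x''$ this follows from (4), since $D$ is a lower set, $U$ is an upper set, and both miss $Y$.

Suppose $\tau(x)\in D$. Let $G$ be the maximal open subsegment of $[x',x'']$ around $x$ on which $\tau\in D$. On $G$ we have $h(\tau)<S$, that is,
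$$b_{p_i}+b_{p_j}>2R-3S=R\ge b_M.$$
By Lemma 1(b), $b_{p_i}-b_{p_j}$ is constant on the closure of $G$. By convexity, some endpoint $z$ of $G$ satisfies $b_{p_i}(z)\ge b_{p_i}(x)$, and hence also $b_{p_j}(z)\ge b_{p_j}(x)$. So $\tau(z)\preceq\tau(x)$, which gives $\tau(z)\in D$. But $\tau\notin D$ at the endpoints of $G$, a contradiction.

The argument for $\sigma$ is dual, because $\sigma\in U$ implies $b_{L_i}+b_{L_j}>R\ge b_q$. This proves the claim.

By $(\ast)$, the segment from $\sigma(x)$ to $\tau(x)$ contains a point $y\in Y$. It satisfies $\sigma(x)\preceq y\preceq\tau(x)$, so $x\in B(y)$ by (4).

### Step 4. $\partial C=\bar A$, and $C$ has rank 1

Every vertical line of $F_{ij}$ contains a point of $Y\subset C$, of height in $[-S,S]$. As the line moves to the left, these points converge to $\eta_i$. So $A\subset\partial C$, and $\bar A\subset\partial C$ by (B4).

Conversely, fix $o\in Y$. By Step 1, each $y\in Y$ lies with $o$ in some $F_{ij}$. It is therefore within $2S$ of the horizontal line $[o,\eta_i)\cup[o,\eta_j)$. Hence $C$ lies within $2S+2R$ of the union of the rays from $o$ to $A$.

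Let $\xi\in\partial C$. The point at distance $n$ along $[o,\xi)$ lies in $C$, so it is at uniformly bounded distance from some ray $[o,\eta_{i_n})$. By convexity of the metric, these rays converge to $[o,\xi)$. Thus $\xi\in\bar A$.

Moreover $\angle_o(\eta_{i_n},\xi)\to0$. Since $\partial X\to\Sigma_o$ preserves types, $\xi$ is the midpoint of an edge. So $\partial C$ consists of midpoints of edges and contains no nontrivial Tits geodesic. By (B4), its points are pairwise antipodal. Hence $C$ has rank 1, and the theorem is proved. ∎
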